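\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dV}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teta}{\vartheta}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ona}{\overline\nabla}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrD}{\mathscr{D}}
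\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrJ}{\mathscr{J}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\Xtwo}{\mathcal{X}_2}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\RCE}{\mathcal{RCE}}
\newcommand{\Lipb}{\mathrm{Lip}_{\mathrm b}}
\newcommand{\Dis}{\textsc{Dissipative}}
\newcommand{\Refl}{\textsc{Reflecting}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[Singular jump processes: an elementary proof]{An elementary approach to gradient flows\\ with singular jump kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hoeksema, Rossi, and Tse showed that a reversible jump kernel of L\'evy type on a separable metric space generates a generalized gradient flow. \emph{Dissipative} solutions exist for data of finite entropy. \emph{Reflecting} solutions exist for bounded data, are unique, are characterized by a flux law, and are stable under cut-offs of the kernel. We give a short proof of these four theorems under the same hypotheses. It needs neither the theory for bounded kernels nor a calculus of unbounded signed measures. Solutions come from an explicit Euler scheme and a single weak limit in $\rmL^1$, and one Young-type estimate governs both this limit and the chain rule.
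\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many Markovian evolutions are gradient flows of an entropy. This was shown for diffusions by Jordan, Kinderlehrer, and Otto \cite{JKO98}, and for reversible chains on finite graphs in \cite{Maas11,Mielke13,CHLZ12}. Large deviations lead to further, non-quadratic structures \cite{MPR14}. Peletier, Rossi, Savar\'e, and Tse \cite{PRST22} built the corresponding theory for bounded jump kernels on general state spaces. Singular kernels were treated in the Euclidean and periodic settings by Erbar \cite{Erbar14} and Warren \cite{Warren}, and then on arbitrary separable metric spaces by Hoeksema, Rossi, and Tse \cite{HRT25}. This paper gives a short, self-contained proof of the four main theorems of \cite{HRT25}.

\step{Variational formulation.}
Let $(V,\dV)$ be a separable metric space with a finite measure $\pi$. Let $\kappa$ be a jump kernel such that $\teta(\dd x\,\dd y)=\pi(\dd x)\kappa(x,\dd y)$ is symmetric and $\int_V(1\wedge\dV^2(x,y))\,\kappa(x,\dd y)$ is bounded in $x$. The equation under study is, formally,
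\[
\partial_t u_t(x)=\int_V \rmF(u_t(x),u_t(y))\,\kappa(x,\dd y),\qquad
\rmF(p,q)=\alpha(p,q)\,(\psi^*)'\bigl(\phi'(q)-\phi'(p)\bigr).
\]
Here $\phi$ is an entropy density, $\psi^*$ a dual dissipation density, and $\alpha$ a concave mean. These three functions determine an entropy $\scrE$, an action $\scrR$, and a Fisher information $\scrD$. Solutions are pairs $(u,w)$, consisting of a density and a flux linked by a continuity equation, and they are singled out by the functional
\begin{equation}\label{eq:L}
\scrL_t(u,w):=\scrE(u_t)-\scrE(u_0)+\int_0^t\bigl(\scrR(u_r,w_r)+\scrD(u_r)\bigr)\,\dd r .
\end{equation}

\step{Dissipative and reflecting solutions.}
A \Dis{} solution satisfies $\scrL_t\le0$ for all $t$, and its continuity equation is tested with bounded Lipschitz functions. The class $\RCE$ consists of pairs with bounded density and finite dissipation whose continuity equation may be tested with all of
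\[
\Xtwo:=\Bigl\{\varphi\in\rmL^\infty(\pi):\ \iint_{V\times V}|\varphi(y)-\varphi(x)|^2\,\teta(\dd x\,\dd y)<\infty\Bigr\}.
\]
A \Refl{} solution is a pair in $\RCE$ with $\scrL_t=0$ for all $t$. Section~\ref{s:setup} contains the precise definitions and hypotheses, which are those of \cite{HRT25}. The following statements correspond, in order, to Main Theorems 1--4 of that paper.

\begin{mainthm}[Existence of \Dis{} solutions]\label{mt:1}
Every $u_0$ with $\scrE(u_0)<\infty$ is the initial datum of a \Dis{} solution.
\end{mainthm}

\begin{mainthm}[Characterization]\label{mt:2}
Let $(u,w)\in\RCE$. Then the conditions below are equivalent:
\begin{enumerate}
\item $\scrL_t(u,w)\le0$ for every $t\in[0,T]$;
\item $\scrL_t(u,w)=0$ for every $t\in[0,T]$;
\item $w_t(x,y)=-\rmF(u_t(x),u_t(y))$ for $\teta$-a.e.\ $(x,y)$ and a.e.\ $t$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Existence and uniqueness of \Refl{} solutions]\label{mt:3}
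Every nonnegative $u_0\in\rmL^\infty(\pi)$ is the initial datum of exactly one \Refl{} solution. If $\underline U\le u_0\le\overline U$ for two constants $\underline U,\overline U$, then $\underline U\le u_t\le\overline U$ for all $t$.
\end{mainthm}

\begin{mainthm}[Robustness]\label{mt:4}
Let $a_n:V\times V\to[0,1]$ be symmetric Borel functions with $a_n\to1$ $\teta$-a.e. Let $u_0^n,u_0\in\rmL^\infty(\pi)$ be nonnegative, with $u_0^n\weakto u_0$ in $\rmL^1(\pi)$ and $\scrE(u^n_0)\to\scrE(u_0)$. Then the \Refl{} solutions for the kernels $a_n\kappa$ and data $u_0^n$ converge to the \Refl{} solution for $\kappa$ and $u_0$.
\end{mainthm}

The modes of convergence are specified in Theorem~\ref{thm:robust}, which also covers \Dis{} solutions and contains the detailed version \cite[Thm.~5.7]{HRT25}. Two hypotheses made there turn out to be unnecessary. Strict convexity of $\phi$ follows from the other assumptions, and the densities need not be bounded uniformly in $n$.

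\step{Comparison with the earlier proof.}
The proof in \cite{HRT25} is the only one we know of. It imports the existence theory and the maximum principle for bounded kernels from \cite{PRST22}, where solutions are built from dissipative operators in $\rmL^1$ or from minimizing movements. To remove the cut-off, it develops $\sigma$-finite signed measures, a notion of convergence for them, and convex functionals on them, and it applies a refined Ascoli--Arzel\`a theorem \cite[Prop.~3.3.1]{AGS08}. Its chain rule relies on a criterion for absolute continuity from \cite[Lemma 2.9]{AGS14}. The argument below uses none of these tools, for three reasons.
\begin{itemize}
\item \emph{The cut-off problems need not be solved.} An explicit Euler step is an average of the previous values, so it obeys the maximum principle. It satisfies the continuity equation exactly, and the energy balance up to a small error. This suffices for the limit passage.
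\item \emph{Only the fluxes require a subsequence.} Fluxes of finite action are functions, and Lemma~\ref{l:estimate} makes them weakly compact in a weighted $\rmL^1$ space. The continuity equation then forces the densities to converge at every time.
\item \emph{The chain rule follows from an averaged tangent inequality.} Averaging in time gives one inequality on every interval, again by Lemma~\ref{l:estimate}. Reversing time gives the other.
\end{itemize}

\step{Sources of the ideas.}
From \cite{HRT25} we keep the use of $\phi'(u_t)$ as a test function, the reduction to densities bounded away from zero, and the control of the flux near the diagonal by Young's inequality. Averaging the tangent inequality is the device of Alt and Luckhaus \cite[Lemma 1.5]{AL83}. A shift of the density by a constant is also used for a chain rule in \cite{HMS25}. Uniqueness by taking midpoints is due to Gigli \cite{Gigli10} and appears in \cite{PRST22,HRT25}; we apply it with two different initial data as well. Passing to the limit in an energy inequality by lower semicontinuity is the method of \cite{SS04}, and strong convergence from strict convexity goes back to \cite{Visintin84}. Explicit schemes with a step-size restriction and a regularized nonlinearity are familiar for nonlocal diffusion \cite{dTEJ18}, and \cite{Warren} obtains existence from a discretization in space. Our contribution is to combine these ingredients so that only the textbook facts of Section~\ref{s:prelim} have to be quoted.

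\step{Plan of the paper.}
\underline{Section~\ref{s:prelim}} lists those facts. \underline{Section~\ref{s:setup}} states the hypotheses, proves the basic estimate, and defines the solutions. \underline{Section~\ref{s:chain}} contains the chain rule, Main Theorem~\ref{mt:2}, and uniqueness. In \underline{Section~\ref{s:approx}} we construct the scheme, state a compactness theorem, and deduce Main Theorems~\ref{mt:1}, \ref{mt:3}, and~\ref{mt:4}. The compactness theorem is proved in \underline{Section~\ref{s:compact}}.

\section{Preliminaries from measure theory}\label{s:prelim}

We write $\R_+=[0,\infty)$, denote Lebesgue measure on a fixed interval $[0,T]$ by $\lambda$, and set $0\cdot(\pm\infty)=0$. In the following list, $\mu$ is a finite Borel measure on a separable metric space.
\begin{itemize}
\item[(M1)] A bounded, uniformly integrable sequence in $\rmL^1(\mu)$ has a weakly convergent subsequence. If it converges in measure, it converges in $\rmL^1(\mu)$. A sequence $(f_n)$ is bounded and uniformly integrable if $\sup_n\int\phi(|f_n|)\,\dd\mu<\infty$ for some superlinear $\phi\ge0$ \cite[\S4.5, \S4.7]{Bogachev07}.
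\item[(M2)] A convex, strongly lower semicontinuous functional on a Banach space is weakly lower semicontinuous \cite[Cor.~3.9]{Brezis11}. By Fatou's lemma, this applies in $\rmL^1$ to the integral of any nonnegative, convex, lower semicontinuous integrand.
\item[(M3)] The measure $\mu$ is determined by the integrals of bounded Lipschitz functions \cite[\S8.3]{Bogachev07}.
\item[(M4)] If $(\nu_t)_t$ is a Borel family of finite measures with $\nu_t\ll\mu$, the densities $\dd\nu_t/\dd\mu$ can be chosen jointly Borel \cite[Ch.~V, no.~58]{DM82}.
\end{itemize}

\section{Setup of the variational structure}\label{s:setup}

The three assumptions of this section are in force throughout. Put $E=V\times V$, $\omega=1\wedge\dV$, and $\ona\varphi(x,y)=\varphi(y)-\varphi(x)$.

\begin{assumption}[Vertex space and kernel]\label{ass:kernel}
$(V,\dV)$ is a separable metric space and $\pi$ is a finite Borel measure on $V$. The Borel measures $\kappa(x,\cdot)$ satisfy $\kappa(x,\{x\})=0$, the family $\omega^2(x,\cdot)\kappa(x,\cdot)$ is Borel in $x$, and
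\[
c_\kappa:=\sup_{x\in V}\int_V\omega^2(x,y)\,\kappa(x,\dd y)<\infty .
\]
The measure $\teta(\dd x\,\dd y)=\pi(\dd x)\kappa(x,\dd y)$ is invariant under $(x,y)\mapsto(y,x)$.
\end{assumption}

Thus $\omega>0$ $\teta$-a.e., and both marginals of $\omega^2\teta$ are at most $c_\kappa\pi$. In particular, changing $f$ on a $\pi$-null set changes $f(x)$ and $f(y)$ only on a $\teta$-null set.

\begin{assumption}[Entropy, dissipation, and flux densities]\label{ass:dens}
\leavevmode
\begin{enumerate}
\item $\phi:\R_+\to\R_+$ is continuous, convex, superlinear, and $\mathrm C^1$ on $(0,\infty)$, with $\min\phi=0$.
\item $\psi^*:\R\to\R_+$ is convex, even, differentiable, and superlinear, with $\psi^*(0)=0$ and $\lim_{\xi\to0}\psi^*(\xi)/\xi^2\in(0,\infty)$.
\item $\alpha:\R_+^2\to\R_+$ is continuous, concave, symmetric, and not identically zero.
\end{enumerate}
\end{assumption}

On every bounded interval, $\psi^*(\xi)$ therefore lies between two positive multiples of $\xi^2$. Being concave and nonnegative, $\alpha$ is nondecreasing in each variable, is positive on $(0,\infty)^2$, and grows at most linearly.

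Set $\phi'(0)=\lim_{p\downarrow0}\phi'(p)\in[-\infty,\infty)$. Let $\Lambda(p,q)=\phi'(q)-\phi'(p)$ for $p\ne q$, and $\Lambda(p,p)=0$. Where $\alpha(p,q)>0$, define
\[
\rmF=\alpha\,(\psi^*)'(\Lambda),\qquad \rmD^+=\alpha\,\psi^*(\Lambda),
\]
with infinite values if $\Lambda$ is infinite. At the origin set $\rmF=\rmD^+=0$. At all other points $\rmD^+=+\infty$, and $\rmF$ is left undefined. Let $\rmD$ be the lower semicontinuous envelope of $\rmD^+$ on $\R_+^2$. It vanishes on the diagonal and, by continuity, equals $\rmD^+$ on $(0,\infty)^2$.

\begin{assumption}[Fisher density]\label{ass:D}
The function $\rmD$ is convex.
\end{assumption}

The density of the action is
\begin{equation}\label{eq:Ups}
\Upsilon(p,q,z):=\sup_{\xi\in\R}\bigl(\xi z-\alpha(p,q)\psi^*(\xi)\bigr).
\end{equation}
It is convex, lower semicontinuous, even in $z$, and nonincreasing in $p$ and $q$. It vanishes exactly when $z=0$. Where $\alpha>0$, it equals the continuous function $\alpha\,\psi(z/\alpha)$, with $\psi$ the conjugate of $\psi^*$. Where $\alpha=0$, it is $+\infty$ for $z\neq0$.

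\begin{lemma}\label{l:point}
Let $p,q\ge0$ and $z\in\R$.
\begin{enumerate}
\item $\rmD(p+c,q+c)\le\rmD(p,q)$ for all $c>0$.
\item $\rmD(p,q)>0$ if $p\ne q$, and $\phi$ is strictly convex.
\item If $\Upsilon(p,q,z)+\rmD(p,q)<\infty$, then $|\Lambda(p,q) z|\le\Upsilon(p,q,z)+\rmD(p,q)$. Moreover,
\[
\rmG(p,q,z):=\Upsilon(p,q,z)+\rmD(p,q)+\Lambda(p,q)z\ge0
\]
vanishes if and only if $\rmF(p,q)$ is defined and $z=-\rmF(p,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At the point $(1-\eta)(p,q)+\eta(c/\eta,c/\eta)$, convexity gives $\rmD\le(1-\eta)\rmD(p,q)$. Let $\eta\downarrow0$ and use lower semicontinuity.

(2) Suppose that $\rmD(p,q)=0$ with $p\neq q$. By (1), $\phi'(p+c)=\phi'(q+c)$ for all $c>0$. Then $\phi'$ is eventually periodic, which contradicts superlinearity. It follows that $\phi'$ is injective on $(0,\infty)$.

(3) By (1) and lower semicontinuity, $\rmD(p,q)=\lim_{c\downarrow0}\rmD(p+c,q+c)$. If $\alpha(p,q)>0$, this gives $\rmD=\alpha\psi^*(\Lambda)$ at $(p,q)$, so $\Lambda(p,q)$ is finite. The inequality is then \eqref{eq:Ups} with $\xi=\pm\Lambda$. Further, $\rmG=0$ means that the supremum is attained at $\xi=-\Lambda$, that is, $z=\alpha(\psi^*)'(-\Lambda)=-\rmF$. If $\alpha(p,q)=0$, then $z=0$ and $\rmG=\rmD$. By (2), this vanishes if and only if $p=q$, which here means $p=q=0$.
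\end{proof}

\subsection{The functionals and the basic estimate}
Let
\[
Q_{s,t}=[s,t]\times E,\qquad Q=Q_{0,T},\qquad \mm=\tfrac12\,\lambda\otimes\teta .
\]
A \emph{pair} $(u,w)$ consists of Borel functions $u:[0,T]\times V\to\R_+$ and $w:Q\to\R$. Square brackets denote evaluation along a pair: $\rmD[u]$ is the function $\rmD(u_t(x),u_t(y))$ on $Q$, $\Upsilon[u,w]$ is $\Upsilon(u_t(x),u_t(y),w_t(x,y))$, and so on. The functionals in \eqref{eq:L} are
\[
\scrE(u_t)=\int_V\phi(u_t)\,\dd\pi,\qquad
\scrR(u_t,w_t)=\frac12\int_E\Upsilon[u,w]_t\,\dd\teta,\qquad
\scrD(u_t)=\frac12\int_E\rmD[u]_t\,\dd\teta .
\]
We also put $\scrS(u,w)=\sup_t\scrE(u_t)+\int_Q\Upsilon[u,w]\,\dd\mm$.

\begin{lemma}\label{l:estimate}
Let $S,\eps>0$, let $\scrS(u,w)\le S$, and let $\xi:Q\to\R$ be Borel. Then
\begin{equation}\label{eq:estimate}
\int_Q|\xi w|\,\dd\mm\le\eps+C\int_Q\xi^2\,\dd\mm
\end{equation}
in each of the following cases:
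\begin{itemize}
\item[(a)] $|\xi|\le\omega$, with $C=C(\eps,S)$;
\item[(b)] $|\xi|\le M$ and $u\le M$ a.e., with $C=C(\eps,S,M)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta>0$ and $|\xi|\le M$. By \eqref{eq:Ups} and the quadratic bound on $\psi^*$,
\[
|\xi w|\le\eta\,\Upsilon[u,w]+\eta\,\alpha[u]\,\psi^*(\xi/\eta)\le\eta\,\Upsilon[u,w]+C_1\,\alpha[u]\,\xi^2,\qquad C_1=C_1(\eta,M).
\]
In case (b), use $\alpha[u]\le\alpha(M,M)$ and take $\eta=\eps/S$. In case (a), take $M=1$. Since $\phi$ is superlinear, $C_1\alpha(p,q)\le\eta(\phi(p)+\phi(q))+C_2$ for some $C_2=C_2(\eta)$. The bound on the marginals of $\omega^2\teta$ gives
\[
\int_Q\bigl(\phi(u_t(x))+\phi(u_t(y))\bigr)\,\omega^2\,\dd\mm\le c_\kappa TS ,
\]
so we may take $\eta=\eps/(S+c_\kappa TS)$.
\end{proof}

\subsection{The continuity equation and the notions of solution}
We say that $(u,w)$ satisfies the continuity equation for a test function $\varphi$ if
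\begin{equation}\label{CE}\tag{\textsf{CE}}
\int_V\varphi\,(u_t-u_s)\,\dd\pi=\int_{Q_{s,t}}\ona\varphi\;w\,\dd\mm\qquad\text{whenever }0\le s\le t\le T .
\end{equation}
Suppose that $\scrS(u,w)<\infty$. By Lemma~\ref{l:estimate}(a), $\omega w\in\rmL^1(\mm)$, so the integral converges for every $\varphi$ in the space $\Lipb(V)$ of bounded Lipschitz functions. If $u$ is bounded, it converges for every $\varphi\in\Xtwo$ by Lemma~\ref{l:estimate}(b).

\begin{definition}\label{def:sol}
The class $\Adm$ consists of the pairs with $\scrS(u,w)<\infty$ that satisfy \eqref{CE} for all $\varphi\in\Lipb(V)$. The class $\RCE$ consists of the pairs in $\Adm$ with $u\in\rmL^\infty(\lambda\otimes\pi)$ and $\rmD[u]\in\rmL^1(\mm)$ that satisfy \eqref{CE} for all $\varphi\in\Xtwo$.

A \Dis{} solution is a pair in $\Adm$ with $\scrL_t(u,w)\le0$ for all $t$. A \Refl{} solution is a pair in $\RCE$ with $\scrL_t(u,w)=0$ for all $t$.
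\end{definition}

For $(u,w)\in\Adm$, the curve $t\mapsto u_t$ is weakly continuous in $\rmL^1(\pi)$, by \eqref{CE}, (M1), and (M3). Hence $t\mapsto\scrE(u_t)$ is lower semicontinuous, and an essential bound on $u$ holds at every time.

\begin{remark}[Formulation with measures]
In \cite{HRT25}, solutions are pairs of measures $(\rho_t,\boldsymbol j_t)$. The two formulations are equivalent through
\[
\rho_t=u_t\pi,\qquad 2\boldsymbol j_t=w_t\teta .
\]
Indeed, all the curves in question have bounded entropy and finite action. By the definitions of these functionals, $\rho_t\ll\pi$ for all $t$ and, $\psi$ being superlinear, $\boldsymbol j_t\ll\teta$ for a.e.\ $t$. Jointly Borel densities come from (M4), applied to $\rho_t$ and $\omega\boldsymbol j_t^\pm$.

Setwise convergence of $\rho^n_t$ is weak convergence of $u^n_t$ in $\rmL^1(\pi)$. Weak convergence of $\omega w^n$ in $\rmL^1(\mm)$ gives setwise convergence of the fluxes on each set $\{\dV>1/k\}$, hence their $\sigma$-setwise convergence in the sense of \cite{HRT25}.
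\end{remark}

\section{The chain rule and reflecting solutions}\label{s:chain}

\subsection{The chain rule}

\begin{theorem}\label{thm:chain}
If $(u,w)\in\RCE$, then $\Lambda[u]\,w\in\rmL^1(\mm)$ and
\begin{equation}\label{CR}\tag{\textsf{CR}}
\scrE(u_t)-\scrE(u_s)=\int_{Q_{s,t}}\Lambda[u]\,w\,\dd\mm\qquad\text{whenever }0\le s<t\le T .
\end{equation}
\end{theorem}

\begin{proof}
Integrability follows from Lemma~\ref{l:point}(3).

\step{Step 1: densities bounded away from zero.}
Suppose that $u$ takes values in a compact interval $I\subset(0,\infty)$, and let $g=\Lambda[u]$, so that $g_r=\ona\phi'(u_r)$. On $I^2$, the function $\Lambda$ is bounded and $\Lambda^2\le C\,\rmD$. Hence $g$ is bounded and belongs to $\rmL^2(\mm)$, and $\phi'(u_r)\in\Xtwo$ for a.e.\ $r$.

Let $0<h<t-s$ and write $r_h=(r+h)\wedge t$. For a.e.\ $r\in(s,t)$, the convexity of $\phi$ and \eqref{CE} give
\[
\scrE(u_{r_h})-\scrE(u_r)\ge\int_V\phi'(u_r)(u_{r_h}-u_r)\,\dd\pi=\frac12\int_r^{r_h}\!\!\int_E g_r\,w_\tau\,\dd\teta\,\dd\tau .
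\]
Integrate over $r\in(s,t)$ and divide by $h$:
\begin{equation}\label{eq:avg}
\scrE(u_t)-\frac1h\int_s^{s+h}\scrE(u_r)\,\dd r\ge\int_{Q_{s,t}}g^h\,w\,\dd\mm,\qquad g^h_\tau:=\frac1h\int_{(\tau-h)\vee s}^\tau g_r\,\dd r .
\end{equation}
Fubini's theorem applies by Lemma~\ref{l:estimate}(b), since the same average of $|g|$ is bounded and square integrable.

As $h\downarrow0$, the functions $g^h$ remain uniformly bounded and converge to $g$ in $\rmL^2(Q_{s,t};\mm)$. By Lemma~\ref{l:estimate}(b) with $\xi=(g^h-g)\one_{Q_{s,t}}$, the right-hand side of \eqref{eq:avg} tends to $\int_{Q_{s,t}}gw\,\dd\mm$. The lower semicontinuity of $r\mapsto\scrE(u_r)$ at $s$ now yields the inequality $\ge$ in \eqref{CR}. The reversed pair $(u_{T-r},-w_{T-r})$ also lies in $\RCE$. Applied to it on $[T-t,T-s]$, the same inequality gives $\le$.

\step{Step 2: the general case.}
Let $c>0$. The pair $(u+c,w)$ satisfies the same continuity equation as $(u,w)$. By Lemma~\ref{l:point} and the monotonicity of $\Upsilon$,
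\[
|\Lambda[u+c]\,w|\le\Upsilon[u+c,w]+\rmD[u+c]\le\Upsilon[u,w]+\rmD[u]\in\rmL^1(\mm).
\]
So $(u+c,w)\in\RCE$, and Step 1 applies to it. As $c\downarrow0$, we have $\Lambda[u+c]\,w\to\Lambda[u]\,w$ pointwise and $\scrE(u_r+c)\to\scrE(u_r)$ for every $r$. Dominated convergence gives \eqref{CR}.
\end{proof}

\subsection{Characterization and uniqueness}

\begin{proof}[Proof of Main Theorem~\ref{mt:2}]
By \eqref{CR},
\begin{equation}\label{eq:LG}
\scrL_t(u,w)=\int_{Q_{0,t}}\rmG[u,w]\,\dd\mm\ge0\qquad\text{for all }(u,w)\in\RCE\text{ and }t\in[0,T].
\end{equation}
Thus (1) and (2) are both equivalent to $\rmG[u,w]=0$ a.e. By Lemma~\ref{l:point}(3), this is (3).
\end{proof}

\begin{remark}
Condition (3) includes the requirement that $\rmF[u]$ be defined a.e., and this requirement matters. Take two points joined by an edge, with $\phi(p)=p\log p-p+1$, $\alpha(p,q)=\sqrt{pq}$, and $\psi^*(\xi)=4\cosh(\xi/2)-4$. The constant pair $u=(1,0)$, $w=0$ lies in $\RCE$, but it is not a solution, because $\rmD(1,0)=2$. So $\rmF$ must not be extended by zero.
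\end{remark}

For nonnegative $f,g$ of finite entropy, put
\[
\scrJ(f,g):=\tfrac12\scrE(f)+\tfrac12\scrE(g)-\scrE\bigl(\tfrac12(f+g)\bigr)\ge0 .
\]
Since $\phi$ is strictly convex, $\scrJ(f,g)=0$ only if $f=g$.

\begin{cor}\label{cor:unique}
Any two \Refl{} solutions $(u,w)$ and $(u',w')$ satisfy $\scrJ(u_t,u'_t)\le\scrJ(u_0,u'_0)$ for all $t$. They coincide if $u_0=u'_0$.
\end{cor}

\begin{proof}
Since $\Upsilon$ and $\rmD$ are convex, the midpoint $(\bar u,\bar w)$ of the two pairs lies in $\RCE$. By \eqref{eq:LG}, convexity, and the two energy balances,
\begin{align*}
0\le\scrL_t(\bar u,\bar w)&\le\scrE(\bar u_t)-\scrE(\bar u_0)+\tfrac12\bigl(\scrE(u_0)-\scrE(u_t)+\scrE(u'_0)-\scrE(u'_t)\bigr)\\
&=\scrJ(u_0,u_0')-\scrJ(u_t,u'_t).
\end{align*}
If $u_0=u_0'$, then $u_t=u_t'$ for all $t$, and $w=w'$ by Main Theorem~\ref{mt:2}.
\end{proof}

\section{Approximation by an explicit scheme and robustness of solutions}\label{s:approx}

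Given Borel functions $a_n:E\to[0,1]$ and numbers $\eps_n\ge0$, we consider pairs $(u^n,w^n)$ that satisfy
\begin{equation}\label{eq:approx}
\scrE(u^n_t)+\int_{Q_{0,t}}\bigl(\Upsilon[u^n,w^n]+a_n\rmD[u^n]\bigr)\,\dd\mm\le\scrE(u_0^n)+\eps_n\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{The explicit scheme}

\begin{prop}\label{prop:euler}
Fix $n\ge1$, and let $a_n=\one_{\{\dV>1/n\}}$ and $\eps_n=1/n$. Let $u_0^n$ be a Borel function with values in a compact interval $I\subset(0,\infty)$. Then there is a pair $(u^n,w^n)$ starting from $u_0^n$, with $u^n$ taking values in $I$, that satisfies \eqref{eq:approx}, and \eqref{CE} for every bounded Borel $\varphi$.
\end{prop}

\begin{proof}
We drop the index $n$ from $u$, $w$, and $a$. Note that $\int_Va(x,y)\,\kappa(x,\dd y)\le N:=n^2c_\kappa$. On $I^2$, the function $\rmF$ is continuous and skew-symmetric, and $\rmF(p,q)$ has the sign of $q-p$. Let $B=\max_{I^2}|\rmF|$. For $\delta>0$, set
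\[
\rmF_\delta(p,q):=\rmF(p,q)\,\one_{\{|q-p|>\delta\}}=b(p,q)\,(q-p),\qquad\text{where }0\le b\le B/\delta .
\]
Choose $h>0$ with $hNB\le\delta$, and let $t_k=kh$. Starting from $u_0$, define recursively, for $t_k<t\le t_{k+1}$,
\[
w_t(x,y)=-a(x,y)\,\rmF_\delta(u_{t_k}(x),u_{t_k}(y)),\qquad
u_t(x)=u_{t_k}(x)-(t-t_k)\int_Vw_t(x,y)\,\kappa(x,\dd y).
\]

\step{Step 1: the maximum principle.}
Suppose that $u_{t_k}$ takes values in $I$. The measure
\[
\nu_x(\dd y)=(t-t_k)\,a(x,y)\,b(u_{t_k}(x),u_{t_k}(y))\,\kappa(x,\dd y)
\]
has mass at most $hNB/\delta\le1$, and
\[
u_t(x)=\bigl(1-\nu_x(V)\bigr)\,u_{t_k}(x)+\int_Vu_{t_k}\,\dd\nu_x\in I .
\]
So the recursion is well defined. Moreover, $|w|\le aB$ and $|u_t-u_{t_k}|\le hNB\le\delta$.

\step{Step 2: the continuity equation and the energy.}
Since $w_t$ is skew-symmetric and $\teta$ is symmetric, every bounded Borel $\varphi$ satisfies, for $t\notin\{t_k\}$,
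\[
\int_V\varphi\,\partial_tu_t\,\dd\pi=-\int_E\varphi(x)\,w_t\,\dd\teta=\frac12\int_E\ona\varphi\;w_t\,\dd\teta .
\]
This proves \eqref{CE}. Take $\varphi=\phi'(u_t)$ and integrate in time. As $w=0$ on $\{a=0\}$, we obtain
\[
\scrE(u_t)-\scrE(u_0)+\int_{Q_{0,t}}\bigl(\Upsilon[u,w]+a\,\rmD[u]\bigr)\,\dd\mm=\int_{Q_{0,t}}a\,\rmG[u,w]\,\dd\mm .
\]
Let $\sigma$ be the modulus of continuity of $\rmF$ on $I^2$ for the maximum norm. Since $\rmF$ vanishes on the diagonal, $|\rmF-\rmF_\delta|\le\sigma(\delta)$. By Step 1, $|w+\rmF[u]|\le2\sigma(\delta)$ on $\{a=1\}$. The function $\rmG$ is uniformly continuous on $I^2\times[-B,B]$ and vanishes where $z=-\rmF(p,q)$. Hence $a\,\rmG[u,w]\to0$ uniformly as $\delta\downarrow0$. Since $\mm(\{a=1\})<\infty$, inequality \eqref{eq:approx} holds for small $\delta$.
\end{proof}

\subsection{Convergence and existence}
From now on we assume that
\begin{equation}\label{eq:prepared}
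a_n\to1\quad\teta\text{-a.e.},\qquad u_0^n\weakto u_0\quad\text{in }\rmL^1(\pi),\qquad\scrE(u_0^n)\to\scrE(u_0)<\infty ,
\end{equation}
where each $u_0^n$ has finite entropy. The next result is proved in Section~\ref{s:compact}.

\begin{theorem}[Compactness]\label{thm:compact}
Assume \eqref{eq:prepared}, and let $(u^n,w^n)\in\Adm$ satisfy \eqref{eq:approx} with $\eps_n\to0$. Then there is a \Dis{} solution $(u,w)$ starting from $u_0$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
u^n_t\weakto u_t\ \text{ in }\rmL^1(\pi)\text{ for all }t\in[0,T],\qquad\omega w^n\weakto\omega w\ \text{ in }\rmL^1(\mm),
\end{equation}
and, for all $s\le t$,
\begin{equation}\label{eq:lsc}
\begin{gathered}
\scrE(u_t)\le\liminf_n\scrE(u^n_t),\qquad
\int_{Q_{s,t}}\Upsilon[u,w]\,\dd\mm\le\liminf_n\int_{Q_{s,t}}\Upsilon[u^n,w^n]\,\dd\mm,\\
\int_{Q_{s,t}}\rmD[u]\,\dd\mm\le\liminf_n\int_{Q_{s,t}}a_n\rmD[u^n]\,\dd\mm .
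\end{gathered}
\end{equation}
If, in addition, the $u^n$ are uniformly bounded and each $(u^n,w^n)$ satisfies \eqref{CE} for all $\varphi\in\Xtwo$, then $(u,w)$ is a \Refl{} solution.
\end{theorem}

\begin{proof}[Proof of Main Theorems~\ref{mt:1} and~\ref{mt:3}]
Let $a_n=\one_{\{\dV>1/n\}}$ and $u_0^n=(u_0\wedge n)\vee\frac1n$. Since $u_0^n$ lies between $u_0$ and $1$, we have $\phi(u_0^n)\le\phi(u_0)+\phi(1)$, and \eqref{eq:prepared} follows by dominated convergence. Theorem~\ref{thm:compact}, applied to the pairs of Proposition~\ref{prop:euler}, yields a \Dis{} solution.

If $\underline U\le u_0\le\overline U$, we can choose the intervals $I$ so that $\underline U\wedge n\le u^n\le\overline U\vee\frac1n$. The limit is then \Refl{} and takes values in $[\underline U,\overline U]$. It is unique by Corollary~\ref{cor:unique}.
\end{proof}

\subsection{Robustness}
Let the functions $a_n$ now be symmetric. The kernels $\kappa_n=a_n\kappa$ satisfy Assumption~\ref{ass:kernel}, so all of the above applies to them. Denote their action and Fisher information by $\scrR^n$ and $\scrD^n$.

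Let $(u^n,z^n)$ be a \Dis{} solution for $\kappa_n$. Its flux $z^n$ is a density with respect to $a_n\teta$, and the density of the same flux with respect to $\teta$ is $w^n:=a_nz^n$. Since $\Upsilon$ is convex and vanishes at $z=0$,
\begin{equation}\label{eq:RRn}
\Upsilon[u^n,w^n]\le a_n\Upsilon[u^n,z^n],\qquad\text{hence}\qquad\scrR(u^n_t,w^n_t)\le\scrR^n(u^n_t,z^n_t).
\end{equation}
Therefore $(u^n,w^n)$ lies in $\Adm$ and satisfies \eqref{eq:approx} with $\eps_n=0$. If $(u^n,z^n)$ is \Refl{}, then \eqref{CE} holds for all $\varphi\in\Xtwo$, because $a_n\teta\le\teta$.

The following theorem contains Main Theorem~\ref{mt:4}.

\begin{theorem}\label{thm:robust}
Assume \eqref{eq:prepared}, and let $(u^n,z^n)$ be \Dis{} solutions for $\kappa_n$ starting from $u_0^n$.
\begin{enumerate}
\item A subsequence converges, in the sense of \eqref{eq:conv}, to a \Dis{} solution for $\kappa$ starting from $u_0$.
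\item Suppose that $u_0$ is bounded and that the $(u^n,z^n)$ are \Refl{}. Let $(u,w)$ be the \Refl{} solution for $\kappa$ starting from $u_0$. Then \eqref{eq:conv} holds for the whole sequence and, for all $s\le t$,
\begin{equation}\label{eq:enh}
\begin{gathered}
u^n_t\to u_t\ \text{ in }\rmL^1(\pi),\qquad\scrE(u^n_t)\to\scrE(u_t),\\
\int_s^t\scrR^n(u^n_r,z^n_r)\,\dd r\to\int_s^t\scrR(u_r,w_r)\,\dd r,\qquad
\int_s^t\scrD^n(u^n_r)\,\dd r\to\int_s^t\scrD(u_r)\,\dd r .
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

We first record two properties of $\scrJ$.

\begin{lemma}\label{l:J}
Let $f_n,g_n,f\ge0$ have uniformly bounded entropies.
\begin{enumerate}
\item If $f_n\weakto f$ in $\rmL^1(\pi)$ and $\scrE(f_n)\to\scrE(f)$, then $\scrJ(f_n,f)\to0$.
\item If $\scrJ(f_n,g_n)\to0$, then $f_n-g_n\to0$ in $\rmL^1(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (M2) to $\scrE$ along $\frac12(f_n+f)\weakto f$. For (2), the integrand of $\scrJ$ has a positive minimum on each compact set $\{p,q\le K,\ |p-q|\ge1/K\}$, while $\pi(\{f_n\vee g_n>K\})\le C/K$. So $f_n-g_n\to0$ in measure, and (M1) applies.
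\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Part (1) is a case of Theorem~\ref{thm:compact}. We prove (2).

\step{Step 1: reduction.}
It suffices to show that every limit furnished by Theorem~\ref{thm:compact} equals $(u,w)$. Indeed, consider a subsequence with this limit. By the energy balances, the sum
\[
\scrE(u^n_t)+\int_0^s\scrR^n\,\dd r+\int_s^t\scrR^n\,\dd r+\int_0^s\scrD^n\,\dd r+\int_s^t\scrD^n\,\dd r=\scrE(u^n_0)
\]
converges to the corresponding sum for $(u,w)$. By \eqref{eq:lsc} and \eqref{eq:RRn}, the lower limit of each of the five terms is at least its counterpart. Hence each term converges, and Lemma~\ref{l:J} gives $u^n_t\to u_t$ in $\rmL^1(\pi)$. Every subsequence has a further subsequence of this kind, so \eqref{eq:conv} and \eqref{eq:enh} hold for the whole sequence.

\step{Step 2: uniformly bounded data.}
Suppose that $\sup_n\|u_0^n\|_\infty<\infty$. By Main Theorem~\ref{mt:3} for $\kappa_n$, the $u^n$ are uniformly bounded. Every limit is then \Refl{} by Theorem~\ref{thm:compact}, and it equals $(u,w)$ by uniqueness. This already covers \cite[Thm.~5.7]{HRT25}.

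\step{Step 3: general data.}
Let $v^n$ be the density of the \Refl{} solution for $\kappa_n$ starting from $u_0$. By Steps 1 and 2, $v^n_t\to u_t$ in $\rmL^1(\pi)$. By Corollary~\ref{cor:unique} for $\kappa_n$ and Lemma~\ref{l:J}(1),
\[
\scrJ(u^n_t,v^n_t)\le\scrJ(u_0^n,u_0)\to0 .
\]
Hence $u^n_t\to u_t$ in $\rmL^1(\pi)$ for every $t$, and any limit has the form $(u,\tilde w)$. By dominated convergence, $u^n\to u$ in $\rmL^1(\lambda\otimes\pi)$, so we may assume that $u^n\to u$ a.e.

Let $P=\{w\ne0\}$. Almost everywhere on $P$, the number $\rmF[u]=-w$ is finite and nonzero. There $\alpha[u]>0$, $u_t(x)\ne u_t(y)$, and $\phi'$ is finite at both values, so $\rmF$ is defined near $(u_t(x),u_t(y))$ and continuous at that point. By Main Theorem~\ref{mt:2} for $\kappa_n$, we have $w^n=-a_n\rmF[u^n]$ a.e.\ on $\{a_n>0\}$. Thus $w^n\to w$ a.e.\ on $P$. Weak and pointwise limits agree, so $\tilde w=w$ a.e.\ on $P$. Finally, $\scrL_T(u,\tilde w)\le0=\scrL_T(u,w)$ gives
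\[
\int_Q\Upsilon[u,\tilde w]\,\dd\mm\le\int_Q\Upsilon[u,w]\,\dd\mm=\int_P\Upsilon[u,\tilde w]\,\dd\mm<\infty .
\]
Therefore $\tilde w=0=w$ a.e.\ outside $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:compact}}\label{s:compact}

By \eqref{eq:approx} and \eqref{eq:prepared}, there is $S>0$ with $\scrS(u^n,w^n)\le S$ for all $n$.

\step{Claim 1:} \emph{along a subsequence, $\omega w^n\weakto\omega w$ in $\rmL^1(\mm)$ for some $w$.}

The measure $\mu=\omega^2\mm$ is finite. For a Borel set $A\subset Q$, Lemma~\ref{l:estimate}(a) with $\xi=\omega\one_A$ reads
\[
\int_A|w^n/\omega|\,\dd\mu\le\eps+C(\eps,S)\,\mu(A).
\]
So $(w^n/\omega)_n$ is bounded and uniformly integrable in $\rmL^1(\mu)$. By (M1), a subsequence has a weak limit, which we call $w/\omega$. This is the claim.

\step{Claim 2:} \emph{along the same subsequence, $u^n_t\weakto u_t$ for all $t$, and $u^n\weakto u$ in $\rmL^1(\lambda\otimes\pi)$. The pair $(u,w)$ satisfies \eqref{CE} for all $\varphi\in\Lipb(V)$.}

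For $\varphi\in\Lipb(V)$, the quotient $\ona\varphi/\omega$ is bounded. By \eqref{CE} and Claim 1,
\[
\int_V\varphi\,u^n_t\,\dd\pi\longrightarrow\int_V\varphi\,u_0\,\dd\pi+\int_{Q_{0,t}}\ona\varphi\;w\,\dd\mm .
\]
The sequence $(u_t^n)_n$ is relatively weakly compact by (M1), and by (M3) it has only one cluster point $u_t$. So it converges, and \eqref{CE} holds in the limit. By (M2), $\scrE(u_t)\le\liminf_n\scrE(u^n_t)\le S$. As after Definition~\ref{def:sol}, the curve $t\mapsto u_t$ is weakly continuous, so it has a jointly Borel version by (M4). Weak convergence in $\rmL^1(\lambda\otimes\pi)$ follows by dominated convergence in $t$.

\step{Claim 3:} \emph{the inequalities \eqref{eq:lsc} hold, and $(u,w)$ is a \Dis{} solution.}

Let $b_k=\inf_{n\ge k}a_n$, so that $b_k\uparrow1$ $\teta$-a.e. Consider the convex functionals
\[
(u,w)\mapsto\int_{Q_{s,t}}\Upsilon[u,w]\,\dd\mm,\qquad u\mapsto\int_{Q_{s,t}}b_k\,\rmD[u]\,\dd\mm
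\]
on $\rmL^1(\lambda\otimes\pi)\times\rmL^1(\omega\mm)$, with value $+\infty$ unless $u\ge0$. Strong convergence in this space implies that, along a subsequence, $u_r(x)$, $u_r(y)$, and $w_r(x,y)$ converge $\mm$-a.e. By Fatou's lemma and (M2), both functionals are weakly lower semicontinuous. This gives the inequality for $\Upsilon$, and also
\[
\int_{Q_{s,t}}b_k\,\rmD[u]\,\dd\mm\le\liminf_n\int_{Q_{s,t}}b_k\,\rmD[u^n]\,\dd\mm\le\liminf_n\int_{Q_{s,t}}a_n\,\rmD[u^n]\,\dd\mm .
\]
Letting $k\to\infty$ completes the proof of \eqref{eq:lsc}. In particular, $\scrS(u,w)\le S$ and $(u,w)\in\Adm$. Passing to the limit in \eqref{eq:approx} gives $\scrL_t(u,w)\le0$ for all $t$.

\step{Claim 4:} \emph{under the additional hypotheses, $(u,w)$ is a \Refl{} solution.}

The limit $u$ inherits the uniform bound, and $\rmD[u]\in\rmL^1(\mm)$ by Claim 3. Let $\varphi\in\Xtwo$, and put $\xi=\ona\varphi\,\one_{Q_{s,t}}$. For $\delta>0$, the quotient $\xi/\omega$ is bounded on $\{\dV>\delta\}$, so Claim 1 applies on that set. On its complement we use Lemma~\ref{l:estimate}(b), both for $(u^n,w^n)$ and for $(u,w)$. This gives
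\[
\limsup_n\Bigl|\int_Q\xi\,(w^n-w)\,\dd\mm\Bigr|\le2\eps+2C\int_{\{\dV\le\delta\}}\xi^2\,\dd\mm ,
\]
with $C$ independent of $\delta$. Since $\xi\in\rmL^2(\mm)$ and $\teta$ does not charge the diagonal, the last integral tends to $0$ as $\delta\downarrow0$. As $\eps$ is arbitrary, \eqref{CE} passes to the limit for $\varphi$. Hence $(u,w)\in\RCE$, and Main Theorem~\ref{mt:2} turns $\scrL_t(u,w)\le0$ into $\scrL_t(u,w)=0$. \qed

\end{document}
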